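\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{sketch}[1]{\par\medskip\noindent\textbf{Sketch of #1.}\itshape}{\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}\newcommand{\sE}{\mathscr E}\newcommand{\sS}{\mathscr S}
\newcommand{\sX}{\mathscr X}\newcommand{\rate}{\mathscr I}
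\newcommand{\rdet}{\rho_{\mathrm{det}}}\newcommand{\sol}{\mathrm{sol}}
\newcommand{\re}{\rho^{\eps}_{\delta}}
\newcommand{\tf}{\operatorname{tf}}\newcommand{\dv}{\nabla\cdot}
\newcommand{\dd}{\,\mathrm d}\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Small-Noise Limits of Additive Keller--Segel--Dean--Kawasaki Dynamics:\\ Optimal Relative Scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Martini and Mayorcas proved a law of large numbers, a central limit theorem and a large deviation principle for the additive-noise approximation to Keller--Segel--Dean--Kawasaki dynamics on $\T^2$, under logarithmic relations between the noise intensity $\eps$ and the correlation length $\delta$. We show that all three hold without any relation between $\eps$ and $\delta$, for every initial probability measure of finite Coulomb energy. The reason is that the counterterm of the equation does not diverge. For bounded data we also find the exact scaling in stronger topologies: the law of large numbers in $H^\gamma$, $-1<\gamma\le0$, and the large deviation principle in $H^\gamma$, $-1<\gamma<0$, hold if and only if $\eps\delta^{-2\gamma-2}\to0$. Finally, for positive H\"older data, negative values appear at an explicit critical value of $\eps\delta^{-2}\log(1/\delta)$, and below it we compute the exponential rate of their probability.
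\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the limit $\eps,\delta\to0$ of the solution $\re$ to
\begin{equation}\label{eq:main}
(\partial_t-\Delta)\rho=-\chi\dv(\rho\nabla\Phi_\rho)-\eps^{1/2}\dv(\sqrt{\rdet}\,\xi^\delta),\qquad
-\Delta\Phi_\rho=\rho-\textstyle\int\rho,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
on $\T^2=\R^2/\mathbb Z^2$. Here $\chi\in\R$, $\rho_0$ is a probability measure, and $\xi^\delta$ is an $\R^2$-valued space-time white noise mollified in space at scale $\delta$. The function $\rdet$ solves \eqref{eq:main} with $\eps=0$, and we fix a time $T$ smaller than its blow-up time $T^*$. The model was introduced by Martini and Mayorcas \cite{MM1,MM2}. It results from the Dean--Kawasaki equation \cite{Dea} for $2/\eps$ chemotactic particles by freezing the noise coefficient $\sqrt\rho$ at its mean-field value.

In \cite{MM1} the white-noise equation is solved by paracontrolled calculus, after subtraction of a counterterm which is bounded there by a multiple of $\log(1/\delta)$. This bound is the origin of the relative scalings in the law of large numbers (LLN), central limit theorem (CLT) and large deviation principle (LDP) of \cite[Thms.~4.4, 4.6, 4.8]{MM2}, which are proved for positive $\rho_0\in H^2$. The scaling in the LDP is removed in \cite[Prop.~4.9]{MM2} for the single datum $\rho_0\equiv1$. In that case the noise is translation invariant and the counterterm vanishes, as it does for the Navier--Stokes equation \cite{DPD,CD}.

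For the equation with the nonlinear coefficient $\sqrt\rho$, Ji, Sun and Wu \cite{JSW} and Ji \cite{Ji} have recently obtained large deviation results. The LDP in \cite{Ji} holds for $\chi<8\pi$ and data of finite entropy, under the scaling $\eps\delta^{-4}\to0$. That equation and its rate function differ from the ones studied here, so neither set of results contains the other.

\subsection{Main Results}
Our first result removes the relative scalings in the H\"older--Besov spaces $\cC^\alpha$, $\alpha\in(-2,-1)$. It also drops the smoothness and strict positivity of $\rho_0$. We assume only $\rho_0\in H^{-1}$, which allows all densities of finite entropy and many singular measures. We write $F^\sol_T$ for the space of $F$-valued paths that may blow up (Subsection~\ref{ss:not}).

\begin{sketch}{Theorems \ref{thm:CLT} and \ref{thm:LDP}}
Let $\rho_0\in H^{-1}$ and let $\delta(\eps)\to0$ at an arbitrary rate. Then $\re\to\rdet$, the fluctuations $\eps^{-1/2}(\re-\rdet)$ converge to the generalized Ornstein--Uhlenbeck process, and $\re$ satisfies large and moderate deviation principles. For bounded $\rho_0$ these hold in $(\cC^\alpha)^\sol_T$. In general they hold in $\cC^\alpha$ away from $t=0$ and in $H^\alpha$ down to $t=0$.
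\end{sketch}

The proof starts from the classical fact that the Coulomb flux is the divergence of a \emph{trace-free} stress tensor; see \cite{Del,Ser} for other uses. The equation for $\nabla\Phi_\rho$ then has the form of the Navier--Stokes equation, and the first-order expansion of Da Prato and Debussche \cite{DPD} replaces paracontrolled calculus. The main new estimate is that the mean stress of the linear solution stays bounded as $\delta\to0$, although the noise coefficient is neither constant nor smooth. For bounded data this mean converges, so that \eqref{eq:main} has a white-noise limit without any renormalisation (Theorem~\ref{thm:white}). We derive the LDP from Gaussian isoperimetry as in \cite{Led}; see \cite{FO} for the use of isoperimetry with enhanced noises.

In stronger topologies a relative scaling is needed, and we determine it. Put
\[
\Lambda_{-1}(\delta)=\log(1/\delta),\qquad \Lambda_\gamma(\delta)=\delta^{-2\gamma-2}\quad(\gamma>-1).
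\]
\begin{sketch}{Theorem \ref{thm:reg}}
Let $\gamma\ge-1$ and let $\rho_0$ be bounded (and continuous, positive and in $H^\gamma$ if $\gamma>0$). The LLN holds in $C_TH^\gamma$ if and only if $\eps\Lambda_\gamma(\delta)\to0$. For $\gamma<0$ the same condition is necessary and sufficient for the LDP.
\end{sketch}

Additive noise can make the density negative. In \cite[Thm.~3.6]{MM2} the $L^2$-norm of the negative part is controlled up to a stopping time, with failure probability $\exp(-c\delta^4/\eps)$ when $\eps\delta^{-4}\to0$. Theorem~\ref{thm:reg} gives $\exp(-c/\eps)$ when $\eps\delta^{-2}\to0$, without stopping. Our last result decides whether negative values occur at all. (The effect of such values on a spectral approximation of the Dean--Kawasaki equation is studied in \cite{DDP}.) Let $\varphi$ be the Fourier cut-off that defines $\xi^\delta$.

\begin{sketch}{Theorem \ref{thm:pos}}
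Let $\rho_0$ be positive and H\"older continuous, let $\eps\delta^{-2}\log(1/\delta)\to\ell\in[0,\infty]$ and set $\ell_*=\min\rdet/(4\norm\varphi_{L^2}^2)$. If $\ell>\ell_*$, then $\re$ takes negative values with probability tending to one. If $\ell<\ell_*$, this probability is $\exp(-(4(\ell_*-\ell)+o(1))\delta^2/\eps)$.
\end{sketch}

\subsection{Discussion of Relative Scalings}
Table~\ref{tab} compares these results with \cite{MM2}. The scaling $\eps\asymp\delta^2$, in which $\delta$ is the distance between neighbouring particles, is excluded by the Sobolev results of \cite{MM2}. Under it we obtain the LLN and LDP in $H^\gamma$ for every $\gamma\in(-1,0)$, while the LLN in $L^2$ fails and negative values occur with probability tending to one. We do not treat data of infinite energy, such as atoms, or the borderline case $\ell=\ell_*$.

\begin{table}[ht]\centering\small
\begin{tabular}{lll}\toprule
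Result & Sufficient in \cite{MM2} & This paper\\\midrule
LLN, LDP in $\cC^\alpha$ & $\eps\log(1/\delta)\to0$ & no condition\\
CLT in $\cC^\alpha$ & $\eps^{1/2}\log(1/\delta)\to0$ & no condition\\
LLN in $H^\gamma$ & $\eps\delta^{-2\gamma-4}\to0$, $-\frac12<\gamma\le0$ & iff $\eps\Lambda_\gamma(\delta)\to0$, $\gamma\ge-1$\\
LDP in $H^\gamma$ & $\eps\delta^{-2\gamma-4}\to0$, $-\frac12<\gamma<0$ & iff $\eps\Lambda_\gamma(\delta)\to0$, $-1\le\gamma<0$\\
No negative values & --- & threshold $\eps\delta^{-2}\log(1/\delta)=\ell_*$\\\bottomrule
\end{tabular}
\caption{Relative scalings as $\eps,\delta\to0$.}\label{tab}
\end{table}

\paragraph{Structure of the Paper.} Section~\ref{s:det} contains the deterministic theory and Section~\ref{s:noise} the stochastic estimates. Section~\ref{s:rough} proves the results that need no scaling, and Section~\ref{s:reg} the sharp thresholds.

\subsection{Notations and Conventions}\label{ss:not}
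Let $e_k(x)=e^{2\pi ik\cdot x}$, let $P_t$ be the heat semigroup with kernel $p_t$, and let $\cI[f]_t=\int_0^tP_{t-r}f_r\dd r$. The spaces $H^r$ and $W^{r,p}$ are Bessel potential spaces, and $\cC^r$ is the closure of the smooth functions in $B^r_{\infty,\infty}$. The Littlewood--Paley blocks $\Delta_j$ have symbols $\varrho_j$. We abbreviate $C_\tau F=C([0,\tau];F)$ and $L^q_\tau F=L^q((0,\tau);F)$. We use freely the Sobolev and Besov embeddings, the Schauder estimate (the operator $P_t$ gains $r\ge0$ derivatives at cost $t^{-r/2}$) and the continuity of the product $\cC^{-\eta}\times\cC^\beta\to\cC^{-\eta}$ for $0<\eta<\beta$; see \cite{BCD}. Implicit constants never depend on $\eps$ or $\delta$.

As in \cite{MM2}, $\varphi\in C^\infty(\R^2)$ is real, even and supported in the unit ball, with $\varphi(0)=1$. For $\delta\in(0,\frac12]$ let $\psi_\delta=\sum_k\varphi(\delta k)e_k$ and $\xi^\delta=\psi_\delta*\xi$, and let $\xi^0=\xi$. The spatial covariance $R_\delta=\psi_\delta*\psi_\delta$ is the periodization of $\delta^{-2}R(\cdot/\delta)$, where $R$ is the Schwartz function with Fourier transform $\varphi^2$. Hence
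\begin{equation}\label{eq:moll}
\norm{R_\delta}_{L^1}\lesssim1,\qquad \norm{\psi_\delta*\phi}_{L^2}^2\lesssim\min\bigl\{\norm\phi_{L^2}^2,\ \delta^{-2}\norm\phi_{L^1}^2\bigr\}.
\end{equation}

The \emph{lifetime} of a path is either $[0,T]$, in which case the path is \emph{global}, or $[0,\zeta)$ with $0<\zeta\le T$. A norm over an interval not contained in the lifetime is $+\infty$. The space $F_T^\sol$ consists of the continuous $F$-valued paths that are global or whose norm tends to infinity at $\zeta$. Basic neighbourhoods of $f$ are the sets $\{f':\norm{f'-f}_{C_\tau F}<\vartheta\}$ with $\tau$ in the lifetime of $f$. This is the metrizable topology used in \cite{MM2}.

Let $\cT=[0,T]$ if $\rho_0\in L^\infty$, and $\cT=(0,T]$ otherwise. The letter $I$ denotes compact subintervals of $\cT$. For $\alpha\in(-2,-1)$, let $\sE^\alpha$ be the space of paths that are continuous in $H^\alpha$, are continuous in $\cC^\alpha$ at times in $\cT$, and are global or blow up in $\cC^\alpha$. Neighbourhoods are defined as before, by the norms of $C_\tau H^\alpha\cap C(I;\cC^\alpha)$ with $I\subset[0,\tau]$. For bounded $\rho_0$ the inclusion $\sE^\alpha\subset(\cC^\alpha)^\sol_T$ is continuous, so limit theorems in $\sE^\alpha$ imply those in $(\cC^\alpha)^\sol_T$.

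Let $G$ be a centred Gaussian vector in a separable Banach space, with Cameron--Martin unit ball $\mathcal K$, and let $A$ be a symmetric Borel set with $\P(G\in A)\ge\frac12$. Then for $r>0$ and $g\in r\mathcal K$,
\begin{gather}
\P(G\notin A+r\mathcal K)\le e^{-r^2/2},\qquad \P(G\in A+g)\ge\tfrac12e^{-r^2/2},\label{eq:borell}\\
\P(\norm G>r)\le4\exp\bigl(-r^2/(8\E\norm G^2)\bigr).\label{eq:tail}
\end{gather}
For these facts, the inequalities of Dudley and Slepian, Gaussian concentration, and the equivalence of moments in a fixed Wiener chaos, see \cite{Led,LT}.

\section{Deterministic Analysis}\label{s:det}
In this section we rewrite \eqref{eq:main} as an equation for the chemical gradient, construct $\rdet$, and solve the equation pathwise.

\subsection{The Equation for the Chemical Gradient}
For a $2\times2$ matrix $M$ let $\tf M=\frac12(M+M^{\mathsf T}-(\operatorname{tr}M)\mathrm{Id})$. Let $Q$ be the projection onto gradient fields, with symbol $k\otimes k/|k|^2$ for $k\ne0$ and $0$ for $k=0$. Define
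\[
S(u,u')=\tf(u\otimes u'),\qquad \cJ[F]=-\chi\cI[Q\dv F].
\]
A gradient field $u$ satisfies $\dv S(u,u)=(\dv u)u$. If $\rho$ has mass one and $u=\nabla\Phi_\rho$, then $\rho=1-\dv u$, so
\begin{equation}\label{eq:stress}
\rho\nabla\Phi_\rho=u-\dv S(u,u).
\end{equation}
By density this holds whenever $\rho\in H^\gamma$ with $\gamma>-\frac12$. The mild form of \eqref{eq:main} therefore reads
\begin{equation}\label{eq:u}
u=Pu_0+\chi\cI[u]+\cJ[S(u,u)]+\eps^{1/2}Z^\delta,\qquad Z^\delta=\cI[Q(\sigma\xi^\delta)],\qquad\sigma=\sqrt{\rdet}.
\end{equation}
By a solution of \eqref{eq:main} on $[0,\tau]$ we mean $\rho=1-\dv u$, where $u\in L^6_\tau H^{1/3}$ solves \eqref{eq:u}. We shall prove uniqueness in this class. It contains the solutions of \cite{MM2}, so the two notions agree for the data considered there.

\subsection{The Deterministic Keller--Segel Equation}
We take the following from \cite[Thm.~2.2, Lems.~2.5 and 2.6]{MM2}. If $\rho_0\in L^2$, there is a unique maximal solution $\rdet$, which lies in $C_TL^2\cap L^2_TH^1$ for $T<T^*$. It is non-negative, it is classical for $t>0$, and its $L^2$-norm diverges at $T^*$ if $T^*<\infty$. If $\rho_0$ is continuous and positive, then $\rdet$ is bounded away from zero on $[0,T]\times\T^2$. If moreover $\rho_0\in H^\gamma$ with $\gamma>0$, then $\rdet\in C_TH^\gamma$ and $\sigma\in L^2_TH^{\gamma+1}$.

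\begin{lemma}\label{lem:det}
Let $\rho_0\in H^{-1}$ be a probability measure. There is a unique maximal solution $\rdet$ on an interval $[0,T^*)$ such that $b:=\nabla\Phi_{\rdet}\in C_TL^2\cap L^2_TH^1$ for $T<T^*$. It is non-negative, and classical for $t>0$. If $\rho_0$ is bounded, then $\rdet$ is bounded on $[0,T]\times\T^2$ and $\sigma\in L^2_TH^1$.
\end{lemma}
\begin{proof}
The space $C_\tau L^2\cap L^2_\tau H^1$ embeds in $L^4_\tau L^4$, and by the energy estimate $\cJ$ maps $L^2_\tau L^2$ into it. Also $\norm{Pb_0}_{L^4_\tau L^4}\to0$ as $\tau\to0$, uniformly for $b_0$ in compact subsets of $L^2$. A contraction in $L^4_\tau L^4$ thus gives a unique local solution of \eqref{eq:u} with $\eps=0$, continuous in $b_0\in L^2$.

For $\rho_0\in L^2$ it agrees with the solution quoted above. The latter cannot blow up while $\int\norm{\rdet}_{L^2}^2\dd t$ is finite, because the inequality $\norm\rho_{L^3}^3\lesssim\norm\rho_{L^2}^2\norm\rho_{H^1}$ gives $\frac{\mathrm d}{\mathrm dt}\norm\rdet_{L^2}^2\lesssim\norm\rdet_{L^2}^2+\norm\rdet_{L^2}^4$. Approximating a general $\rho_0$ by $P_r\rho_0$ proves non-negativity. Restarting at arbitrarily small times at which $\rdet\in L^2$ shows that $\rdet$ is classical for $t>0$.

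For smooth data the maximum $m$ of $\rdet$ satisfies $m'\le|\chi|m(m+1)$. By approximation, $\rdet$ is bounded near $t=0$ if $\rho_0$ is bounded. In that case, for $a>0$,
\[
\frac{\mathrm d}{\mathrm dt}\int(\rdet+a)\log(\rdet+a)\le-\frac12\int\frac{|\nabla\rdet|^2}{\rdet+a}+\frac{\chi^2}2\norm b_{L^\infty}^2 .
\]
Integrating and letting $a\to0$ gives $\sigma\in L^2_TH^1$.
\end{proof}

From now on $\rho_0\in H^{-1}$ is a probability measure and $T<T^*$. Then $\rdet\in L^2_TL^2$ and $b\in L^6_TH^{1/3}$. On every $I$ the function $\sigma$ is bounded, and $b$ is bounded in $\cC^\nu$ for $\nu<1$.

\subsection{The Solution Map}
For $\lambda\in(0,1]$, the field $w=(u-b)/\lambda$ solves
\begin{equation}\label{eq:w}
w=f+\chi\cI[w]+\cJ[S(2b+\lambda w,w)],\qquad f=\lambda^{-1}\eps^{1/2}Z^\delta .
\end{equation}
With $\F=\lambda S(f,f)$, the remainder $y=w-f$ solves
\begin{equation}\label{eq:y}
y=\chi\cI[f+y]+\cJ\bigl[\F+2S(f,b+\lambda y)+S(2b+\lambda y,y)\bigr].
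\end{equation}
We now regard $\lambda\in[0,1]$, $f$ and $\F$ as independent data.

\begin{definition}
$\sX$ is the Fr\'echet space of pairs $(f,\F)$, with $f$ a gradient field and $\F$ a matrix field, such that for all $\eta>0$, $q<\infty$ and $I$,
\[
f\in L^6_TW^{-1/6,4}\cap C_TH^{-\eta}\cap C(I;\cC^{-\eta}),\qquad \F\in L^3_TH^{-1/3}\cap L^q(I;\cC^{-\eta}).
\]
\end{definition}

\begin{proposition}\label{prop:sol}
For $\lambda\in[0,1]$ and $(f,\F)\in\sX$, equation \eqref{eq:y} has a solution $y$ with the following properties, for all $\eta>0$, $\nu<1$ and $s\in(0,1)$.
\begin{enumerate}
\item If $\tau$ is in the lifetime of $y$ and $I\subset[0,\tau]$, then $y$ is the unique solution in $L^6_\tau H^{1/3}$, and $y\in C_\tau H^{-\eta}\cap C(I;\cC^\nu)$.
\item Either $y$ is global or $\norm{y_t}_{\cC^{-s}}\to\infty$ as $t\uparrow\zeta$. If $\lambda=0$, then $y$ is global.
\item If $(\lambda_n,f_n,\F_n)\to(\lambda,f,\F)$, then $y_n\to y$ in $C_\tau H^{-\eta}\cap C(I;\cC^\nu)$ for all $\tau$ and $I$ as in 1.
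\end{enumerate}
Consequently $\sS(\lambda,f,\F):=-\dv(f+y)$ defines a continuous map $[0,1]\times\sX\to\sE^\alpha$ for every $\alpha\in(-2,-1)$.
\end{proposition}
\begin{proof}
\emph{Step 1: starting from $t_0\in\cT$.} Restart \eqref{eq:y} from $y_{t_0}\in\cC^{-s}$. Put $\beta=(1-s)/4$, $\theta=(s+\beta)/2<\frac12$ and
\[
\norm y_*=\sup_{0<t\le\tau}t^\theta\norm{y_{t_0+t}}_{\cC^\beta}.
\]
For $0<\eta<\beta$, the $\cC^{-\eta}$-norm of the argument of $\cJ$ at time $t_0+t$ is at most
\[
\norm{\F_{t_0+t}}_{\cC^{-\eta}}+C\bigl(1+t^{-\theta}\norm y_*+\lambda t^{-2\theta}\norm y_*^2\bigr).
\]
We integrate against the Schauder kernel $t^{-(1+\beta+\eta)/2}$, using $\F\in L^q\cC^{-\eta}$ with $q$ large. The right-hand side of the restarted equation then has $*$-norm at most
\[
C\norm{y_{t_0}}_{\cC^{-s}}+C\tau^{\beta/2}\bigl(1+\norm y_*+\lambda\norm y_*^2\bigr),
\]
and differences obey the corresponding bound. We obtain a local solution that is locally Lipschitz in $(y_{t_0},\lambda,f,\F)$. The existence time is uniform for bounded $\norm{y_{t_0}}_{\cC^{-s}}$, bounded data and $t_0\in I$, and it is independent of $y_{t_0}$ if $\lambda=0$. One more Schauder estimate, with $\eta<1-\nu$, gives continuity and continuous dependence in $\cC^\nu$ at times after $t_0$. If $y_{t_0}\in\cC^\nu$ for all $\nu<1$, the weight can be omitted and this holds up to $t_0$. Iteration yields a maximal solution satisfying 2, which is stable on compact parts of its lifetime. For $\cT=[0,T]$ it only remains to prove uniqueness in $L^6_\tau H^{1/3}$, which is part of Step 2.

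\emph{Step 2: starting from $0$.} We have $H^{1/3}\subset L^3\cap W^{1/6,12/5}\cap W^{-1/6,4}$. By the fractional Leibniz rule, the product maps $H^{1/3}\times H^{1/3}$ to $W^{1/6,4/3}$. By duality,
\begin{equation}\label{eq:prod}
\norm{S(u,u')}_{H^{-1/3}}\lesssim\norm u_{W^{-1/6,4}}\norm{u'}_{H^{1/3}}.
\end{equation}
The operator $P_tQ\dv{}$ maps $H^{-1/3}$ to $H^{1/3}$ with norm $\lesssim t^{-5/6}$. The Hardy--Littlewood--Sobolev inequality in time gives
\begin{equation}\label{eq:hls}
\norm{\cJ[F]}_{L^q_\tau H^{1/3}}\lesssim\norm F_{L^{q_1}_\tau H^{-1/3}},\qquad \tfrac1{q_1}=\tfrac1q+\tfrac16,\quad 6\le q<\infty.
\end{equation}
Also $\cI\colon L^q_\tau W^{-1/6,4}\to L^q_\tau H^{1/3}$ has norm $\lesssim\tau^{3/4}$. On short intervals the norms of $b$, $f$ and $\F$ in $L^6H^{1/3}$, $L^6W^{-1/6,4}$ and $L^3H^{-1/3}$ are small, uniformly along a convergent sequence of data. So for small $\tau$ the right-hand side of \eqref{eq:y} is a contraction on a small ball of $L^6_\tau H^{1/3}$, and its fixed point is continuous in the data. Every solution in $L^6H^{1/3}$ is small on short intervals, which gives uniqueness. By H\"older's inequality $\cJ$ maps $L^3_\tau H^{-1/3}$ to $C_\tau H^{-\eta}$, which gives the assertions about this space.

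\emph{Step 3: regularity at positive times.} Let $y$ and $\tau$ be as in Step 2, and choose $t_0\in(0,\tau)$ with $y_{t_0}\in H^{1/3}$. On $[t_0,\tau]$, with time integrals started at $t_0$, we have $y=G+\mathcal Ay$, where $G$ is bounded in $H^{1/3}$ and
\[
\mathcal Au=\chi\cI[u]+\cJ[S(2\lambda f+2b+\lambda y,u)].
\]
If $\tau$ was chosen small, \eqref{eq:prod} and \eqref{eq:hls} show that $\mathcal A$ has norm at most $\frac12$ on $L^qH^{1/3}$ for both $q=6$ and $q=18$. Hence $y\in L^{18}H^{1/3}$, and the argument of $\cJ$ in $\mathcal Ay$ lies in $L^9H^{-1/3}$. Since $t^{-5/6}\in L^{9/8}$, it follows that $y$ is bounded in $H^{1/3}\subset\cC^{-2/3}$ on $[t_0,\tau]$.

Let $\tilde y$ be the solution of Step 1 from $y_{t_0}$, with $s=\frac23$. On a short interval $y$ and $\tilde y$ are limits of the same Picard iteration. Afterwards $\tilde y$ is continuous in $\cC^{1/2}\subset H^{1/3}$, so $\tilde y=y$ while both exist. By the bound just proved, $\tilde y$ does not blow up on $[t_0,\tau]$. We use it to continue $y$. As $t_0$ can be taken arbitrarily small, 1 and 2 follow. For 3, every subsequence has a further subsequence along which $y_n(t_0)\to y(t_0)$ in $H^{1/3}$ for almost every $t_0<\tau$, and Step 1 applies from such times.

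The last assertion follows because $\norm{\dv w}_{\cC^{-1-s}}\asymp\norm w_{\cC^{-s}}$ for gradient fields $w$.
\end{proof}

\section{The Noise Enhancement}\label{s:noise}
In this section we bound $(Z^\delta,S(Z^\delta,Z^\delta))$ uniformly in $\delta$, with nothing subtracted.

\subsection{A Cancellation}
Let $K_t$ be the kernel of $P_tQ$, an even function with values in the symmetric matrices, and let $c_t(z)=\tf K_{2t}(z)$. The integral $\int_0^\infty|K_t(z)|\dd t$ diverges logarithmically as $z\to0$. The next lemma shows that only the trace is responsible.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item For $\eta\in(0,1)$, $\ \sup_z\int|x|^\eta|K_t(x)||K_t(x+z)|\dd x\lesssim t^{\eta/2-1}$.
\item $\sup_z\int_0^\infty|c_t(z)|\dd t<\infty$.
\item As $0\ne z\to0$, we have $\int_{t_0}^\infty|c_t(z)|\dd t\to0$ for each $t_0>0$, and
\[
\int_0^\infty c_t(z)\dd t=-\frac{\tf(z\otimes z)}{8\pi|z|^2}+o(1).
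\]
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing Fourier coefficients gives $K_t=-\int_t^\infty\nabla^2p_r\dd r$. We have $|\nabla^2p_r(x)|\lesssim(r+|x|^2)^{-2}$ for $r\le1$, and exponential decay for $r\ge1$. Hence $|K_t(x)|\lesssim(t+|x|^2)^{-1}$, and 1 follows from the Cauchy--Schwarz inequality.

By Fubini's theorem, $\int_0^\infty|c_t(z)|\dd t\le\frac12\int_0^\infty r|\tf\nabla^2p_r(z)|\dd r$. The range $r\ge1$ is harmless. Moreover
\begin{equation}\label{eq:tfp}
r\tf\nabla^2p_r(z)=\sum_{n\in\mathbb Z^2}\frac{\tf\bigl((z+n)\otimes(z+n)\bigr)}{16\pi r^2}\,e^{-|z+n|^2/4r}.
\end{equation}
Since $\int_0^1a^2r^{-2}e^{-a^2/4r}\dd r=4e^{-a^2/4}$ for $a>0$, this proves 2.

A quarter turn preserves $\mathbb Z^2$ and reverses the sign of $\tf(n\otimes n)$. So the sum \eqref{eq:tfp} vanishes at $z=0$, with or without the term $n=0$. Dominated convergence gives the first claim in 3. It also shows that the only part of $-\frac12\int_0^\infty r\tf\nabla^2p_r(z)\dd r$ that survives as $z\to0$ is the term $n=0$ on $r\le1$. That term equals $-e^{-|z|^2/4}\tf(z\otimes z)/(8\pi|z|^2)$.
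\end{proof}

\subsection{Uniform Bounds}
\begin{theorem}\label{thm:enh}
For $\delta>0$, almost surely $Z^\delta\in L^6_TH^{1/3}$ and $(Z^\delta,S(Z^\delta,Z^\delta))\in\sX$. Each norm in the definition of $\sX$ has expectation bounded uniformly in $\delta$. As $\delta\to0$, $(Z^\delta,0)\to(Z^0,0)$ in probability in $\sX$. If $\rho_0$ is bounded, then
\begin{equation}\label{eq:Z18}
\E\norm{Z^\delta}_{C_T\cC^{1/8}}^2\lesssim\delta^{-1/2}.
\end{equation}
\end{theorem}
\begin{proof}
Write $Z=Z^\delta$ and $S(Z,Z)=m^\delta+\mathbb W^\delta$, where $m^\delta$ is the mean. For $\delta>0$, the process $Z$ is a finite sum of Wiener integrals whose integrands have $H^{1/3}$-norm $\lesssim(t-r)^{-1/6}\norm{\sigma_r}_{L^2}$. Since $\norm{\sigma_r}_{L^2}=1$, we get $Z\in L^6_TH^{1/3}$. By \eqref{eq:moll}, also
\begin{equation}\label{eq:modes}
\E|\widehat Z_t(k)-\widehat Z_{t'}(k)|^2\lesssim\min\{|k|^{-2},|t-t'|\},
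\end{equation}
so Kolmogorov's criterion gives the bound in $C_TH^{-\eta}$.

The components of $\mathbb W_t^\delta(x)$ are double Wiener integrals. Their kernels are obtained by applying $\psi_\delta\otimes\psi_\delta$, in the variables $(x',x'')$, to linear combinations of the entries of
\begin{equation}\label{eq:ker}
\sigma_r(x')\sigma_{r'}(x'')\,K_{t-r}(x-x')\otimes K_{t-r'}(x-x'').
\end{equation}
The mollifier is bounded on $L^2$, so we may omit it when estimating variances.

\emph{Step 1: a formula for the mean.} Put $N^z_t(x)=\tf(K_t(x)K_t(x+z))$ and $F^z_r(x)=\sigma_r(x)\sigma_r(x-z)$. By It\^o's isometry,
\[
m_t^\delta=\int_0^t\!\int R_\delta(z)\,N^z_{t-r}*F^z_r\dd z\dd r .
\]
Since $Q^2=Q$, we have $\int N_t^z(x)\dd x=\tf(K_t*K_t)(z)=c_t(z)$. Therefore
\begin{equation}\label{eq:mean}
m_t^\delta=\int R_\delta(z)\int_0^t\Bigl(c_{t-r}(z)F^z_r+\int N^z_{t-r}(x)\bigl(F^z_r(\cdot-x)-F^z_r\bigr)\dd x\Bigr)\dd r\dd z.
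\end{equation}
Let $(B,B')$ be $(L^\infty,\cC^{-\eta})$ or $(L^2,H^{-\eta})$, with $\eta\in(0,1)$. In both cases $\norm{F(\cdot-x)-F}_{B'}\lesssim|x|^\eta\norm F_B$. Part 1 of Lemma~\ref{lem:K} gives
\begin{equation}\label{eq:meanbd}
\norm{m^\delta_t}_{B'}\lesssim\int|R_\delta(z)|\int_0^t\Bigl(|c_{t-r}(z)|\norm{F^z_r}_{B'}+(t-r)^{\eta/2-1}\norm{F^z_r}_B\Bigr)\dd r\dd z.
\end{equation}

\emph{Step 2: H\"older norms for bounded $\sigma$.} By \eqref{eq:meanbd}, \eqref{eq:moll} and part 2 of Lemma~\ref{lem:K}, $m^\delta$ is bounded in $L^\infty_T\cC^{-\eta}$.

The kernel $\Delta_jK_t$ has $L^1$-norm $\lesssim e^{-c4^jt}$ and $L^2$-norm $\lesssim2^je^{-c4^jt}$. For $\Delta_j(K_{t+h}-K_t)$ both bounds gain a factor $1\wedge4^jh$. Hence \eqref{eq:moll} gives
\[
\E|\Delta_j(Z_t-Z_{t'})(x)|^2\lesssim\bigl(1\wedge(\delta2^j)^{-2}\bigr)\bigl(1\wedge4^j|t-t'|\bigr).
\]
Next apply $\Delta_j$ to \eqref{eq:ker}, bound $\sigma$ by its supremum and use Parseval's identity. This yields
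\[
\E|\Delta_j\mathbb W^\delta_t(x)|^2\lesssim\sum_{k,l\ne0}\frac{\varrho_j(k+l)^2}{|k|^2|l|^2}\lesssim j+2 .
\]
Equivalence of moments, Besov embedding and Kolmogorov's criterion now bound all moments of $\norm Z_{C_T\cC^{-\eta}}$ and $\norm{\mathbb W^\delta}_{L^q_T\cC^{-\eta}}$. Using $1\wedge(\delta2^j)^{-2}\le(\delta2^j)^{-1/2}$ we also obtain \eqref{eq:Z18}.

\emph{Step 3: H\"older norms on $I=[2t_0,T]$.} On $I$ we have $Z_t=P_{t-t_0}Z_{t_0}+Z'_t$, where $Z'$ has the bounded coefficient $\sigma1_{t>t_0}$. By \eqref{eq:modes}, the first summand has uniformly bounded moments in $C(I;\cC^1)$. Expand $S(Z,Z)$ and apply Step 2 to $Z'$.

\emph{Step 4: Sobolev norms.} Put $a(r)=\norm{\rdet(r)}_{L^2}$ and $\Gamma(t)=\int_0^t(t-r)^{-5/6}a(r)\dd r$. As $a\in L^2$, the Hardy--Littlewood--Sobolev inequality gives $\Gamma\in L^3$.

Let $\tilde K_t=(1-\Delta)^{-1/12}K_t$, so that $\norm{\tilde K_t}_{L^2}^2\lesssim t^{-5/6}$. The variance of $(1-\Delta)^{-1/12}Z_t$ is pointwise $\lesssim\int_0^t|\tilde K_{t-r}|^2*\sigma_r^2\dd r$, and this function has $L^2$-norm $\lesssim\Gamma(t)$. Thus $\E\norm{Z_t}^6_{W^{-1/6,4}}\lesssim\Gamma(t)^3$.

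Write $\tau=t-r$ and $\tau'=t-r'$. The squared $H^{-1/3}$-norm of $K_\tau(\cdot-x')\otimes K_{\tau'}(\cdot-x'')$ is a function $\Theta(x'-x'')$. If $\tau\le\tau'$, then Parseval's identity and summation over $k$ first give
\[
\norm\Theta_{L^1}\lesssim\sum_{k,l\ne0}(1+|k+l|)^{-2/3}e^{-\tau|k|^2-\tau'|l|^2}\lesssim\tau^{-2/3}(\tau')^{-1}\le(\tau\tau')^{-5/6}.
\]
The final bound is symmetric in $\tau$ and $\tau'$. Moreover $\iint\sigma_r^2(x')\sigma_{r'}^2(x'')\Theta(x'-x'')\le a(r)a(r')\norm\Theta_{L^1}$. So \eqref{eq:ker} and equivalence of moments give $\E\norm{\mathbb W^\delta_t}^3_{H^{-1/3}}\lesssim\Gamma(t)^3$.

Finally $\norm{F_r^z}_{L^2}\le a(r)$ and $\norm{F^z_r}_{H^{-1/3}}\lesssim\norm{\rdet(r)}_{L^{3/2}}\le a(r)^{2/3}$. Apply \eqref{eq:meanbd} with $\eta=\frac13$, part 2 of Lemma~\ref{lem:K}, and Young's inequality in time. We get $\norm{m^\delta}_{L^3_TH^{-1/3}}\lesssim\norm a_{L^2}^{2/3}+\norm\Gamma_{L^3}$.

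\emph{Step 5: convergence.} The uniform bounds for $Z$ hold also for $\delta=0$. Since $\psi_\delta*\phi\to\phi$ in $L^2$, each of the corresponding variances tends to zero when $Z$ is replaced by $Z^\delta-Z^0$. If Kolmogorov's criterion is used in its Sobolev-embedding form, all moments above are bounded by sums and integrals of powers of these variances. Dominated convergence concludes the proof.
\end{proof}

\subsection{Cameron--Martin Elements}
Let $\mathcal H=L^2([0,T]\times\T^2;\R^2)$ and $Z[h]=\cI[Q(\sigma h)]$. The Cameron--Martin unit ball of $Z^\delta$ is $\{Z[\psi_\delta*h]:\norm h_{\mathcal H}\le1\}$.

\begin{lemma}\label{lem:CM}
For $\eta>0$ and $2\le q<\infty$, the map $h\mapsto Z[h]$ is compact from $\mathcal H$ into each of $L^6_TH^{1/3}$, $C_TH^{-\eta}$, $C(I;H^{1-\eta})$ and $L^q(I;\cC^{1/q})$. If $\rho_0$ is bounded, the map is bounded into $C_TH^1$.
\end{lemma}
\begin{proof}
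Let $h_n\rightharpoonup0$. Since $\norm{\sigma_r}_{L^2}=1$, the $k$th Fourier coefficient of $Z[h_n]$ is $O(|k|^{-1})$, and it tends to zero uniformly in time by the Arzel\`a--Ascoli theorem. This settles $C_TH^{-\eta}$.

If $\sigma$ is bounded, the energy estimate bounds $Z[h_n]$ in $C_TH^1\cap L^2_TH^2$, hence in $L^q_TH^{1+2/q}\subset L^q_T\cC^{2/q}$. Together with the convergence of each mode, this gives convergence in all the stated spaces.

In general we split off $\sigma1_{t\le t_0}$. Its contribution tends to zero in $C([2t_0,T];H^r)$ for every $r$. In $L^6_TH^{1/3}$ it has norm $\lesssim\norm\sigma_{L^4_{t_0}L^4}\norm{h_n}_{\mathcal H}$, by the embedding $L^{4/3}\subset H^{-1/2}$ and the Hardy--Littlewood--Sobolev inequality for the kernel $t^{-5/12}$. This bound tends to zero with $t_0$, uniformly in $n$.
\end{proof}

\section{Rough Theory for Arbitrary Relative Scalings}\label{s:rough}
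Throughout this section $\rho_0\in H^{-1}$ is a probability measure, $\chi\in\R$, $T<T^*$ and $\alpha\in(-2,-1)$. By Proposition~\ref{prop:sol} and Theorem~\ref{thm:enh}, equation \eqref{eq:main} has a unique solution $\re\in\sE^\alpha$. For every $\lambda\in(0,1]$ it satisfies
\begin{equation}\label{eq:rep}
\lambda^{-1}(\re-\rdet)=\sS\bigl(\lambda,\ \mu Z^\delta,\ \lambda\mu^2S(Z^\delta,Z^\delta)\bigr),\qquad\mu=\eps^{1/2}/\lambda .
\end{equation}

\subsection{Law of Large Numbers and Central Limit Theorem}
Let $v=\sS(0,Z^0,0)$, which is global. By the polarized form of \eqref{eq:stress}, $v$ is the generalized Ornstein--Uhlenbeck process
\begin{equation}\label{eq:OU}
(\partial_t-\Delta)v=-\chi\dv(v\nabla\Phi_{\rdet}+\rdet\nabla\Phi_v)-\dv(\sigma\xi),\qquad v|_{t=0}=0 .
\end{equation}

\begin{theorem}\label{thm:CLT}
As $\eps\to0$, $\re\to\rdet$ in probability in $\sE^\alpha$, uniformly in $\delta$. As $(\eps,\delta)\to(0,0)$ in any manner, $\eps^{-1/2}(\re-\rdet)\to v$ in probability in $\sE^\alpha$.
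\end{theorem}
\begin{proof}
Use \eqref{eq:rep} with $\lambda=1$ and with $\lambda=\eps^{1/2}$. By Theorem~\ref{thm:enh}, the argument of $\sS$ converges in probability to $(1,0,0)$ in the first case and to $(0,Z^0,0)$ in the second. The map $\sS$ is continuous and $\sS(1,0,0)=0$.
\end{proof}

\subsection{Large Deviation Principle}
For $h\in\mathcal H$, let $\rho^h=\rdet+\sS(1,Z[h],S(Z[h],Z[h]))$ and $v^h=\sS(0,Z[h],0)$. They solve \eqref{eq:main} and \eqref{eq:OU} with $h$ in place of $\eps^{1/2}\xi^\delta$ and $\xi$, respectively.

\begin{theorem}\label{thm:LDP}
Let $\delta=\delta(\eps)\to0$ at an arbitrary rate. Then $\re$ satisfies an LDP in $\sE^\alpha$ with speed $\eps$ and good rate function
\[
\rate(\rho)=\inf\bigl\{\tfrac12\norm h_{\mathcal H}^2:\rho^h=\rho\bigr\}.
\]
If $\lambda=\lambda(\eps)\to0$ and $\eps/\lambda^2\to0$, then $\lambda^{-1}(\re-\rdet)$ satisfies an LDP in $\sE^\alpha$ with speed $\eps/\lambda^2$ and good rate function $g\mapsto\inf\{\frac12\norm h^2_{\mathcal H}:v^h=g\}$.
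\end{theorem}
\begin{proof}
We treat both statements together. Thus $\lambda\to\lambda_0\in\{0,1\}$ and $\mu\to0$ in \eqref{eq:rep}. Put
\[
\Psi_\eps(f)=\sS(\lambda,f,\lambda S(f,f)),\qquad\Psi(h)=\sS\bigl(\lambda_0,Z[h],\lambda_0S(Z[h],Z[h])\bigr).
\]
The topology of $\sX$ is given by countably many seminorms. By Theorem~\ref{thm:enh} and Markov's inequality, there are symmetric Borel sets $A_\delta\subset L^6_TH^{1/3}$ with $\P(Z^\delta\in A_\delta)\ge\frac34$ such that $\{(Z,S(Z,Z)):Z\in\bigcup_\delta A_\delta\}$ is bounded in $\sX$. We claim that
\begin{equation}\label{eq:claim}
\eps_n\to0,\quad Z_n\in A_{\delta_n},\quad h_n\rightharpoonup h\quad\Longrightarrow\quad\Psi_{\eps_n}\bigl(\mu_nZ_n+Z[\psi_{\delta_n}*h_n]\bigr)\to\Psi(h).
\end{equation}
Indeed $\psi_{\delta_n}*h_n\rightharpoonup h$, so $g_n=Z[\psi_{\delta_n}*h_n]$ converges to $Z[h]$ in the spaces of Lemma~\ref{lem:CM}. For $f_n=\mu_nZ_n+g_n$ we have
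\[
S(f_n,f_n)=\mu_n^2S(Z_n,Z_n)+S(2\mu_nZ_n+g_n,g_n).
\]
By \eqref{eq:prod} and the product $\cC^{-\eta}\times\cC^{1/q}\to\cC^{-\eta}$ for $\eta<1/q$, the pair $(f_n,S(f_n,f_n))$ converges in $\sX$ to $(Z[h],S(Z[h],Z[h]))$. This proves \eqref{eq:claim}. The same argument shows that $\Psi$ is weakly continuous on balls of $\mathcal H$. So the infimum in the rate function is attained when finite, and the level sets are compact.

Let $C$ be closed and let $r>0$ be smaller than the infimum of the rate function over $C$. For small $\eps$, no $f=\mu Z+Z[\psi_\delta*h]$ with $Z\in A_\delta$ and $\norm h_{\mathcal H}^2\le2r$ satisfies $\Psi_\eps(f)\in C$. Otherwise weak compactness and \eqref{eq:claim} would produce $h$ with $\norm h_{\mathcal H}^2\le2r$ and $\Psi(h)\in C$. By \eqref{eq:borell}, $\P(\Psi_\eps(\mu Z^\delta)\in C)\le e^{-r/\mu^2}$.

Let $O$ be open and $\Psi(h)\in O$. By \eqref{eq:claim}, $\Psi_\eps$ maps $\mu A_\delta+Z[\psi_\delta*h]$ into $O$ for small $\eps$. By \eqref{eq:borell}, $\P(\Psi_\eps(\mu Z^\delta)\in O)\ge\frac12\exp(-\norm h_{\mathcal H}^2/2\mu^2)$.
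\end{proof}

\subsection{Controlling Blow-Ups}
From now on $\lambda=1$, so that $f=\eps^{1/2}Z^\delta$, $w=f+y$ and $\re=\rdet-\dv w$.

\begin{theorem}\label{thm:blow}
Given $\nu<1$, $\vartheta>0$ and $I$, there are $c,\eps_0>0$ such that the following holds for all $\eps\le\eps_0$ and all $\delta$. With probability at least $1-e^{-c/\eps}$, the solution $\re$ is global and $\norm y_{C(I;\cC^\nu)}\le\vartheta$.
\end{theorem}
\begin{proof}
By \eqref{eq:borell}, with this probability $f=\eps^{1/2}Z+Z[\psi_\delta*h]$ for some $Z\in A_\delta$ and some $h$ with $\norm h^2_{\mathcal H}\le2c$. Expanding $S(f,f)$ as above, we see that $(f,S(f,f))$ lies in any prescribed neighbourhood of $0\in\sX$ once $c$ and $\eps$ are small. Apply part 3 of Proposition~\ref{prop:sol} at $(1,0,0)$.
\end{proof}

\subsection{The White-Noise Limit}
\begin{theorem}\label{thm:white}
Let $\rho_0$ be bounded and fix $\eps>0$. As $\delta\to0$, the solutions $\re$ converge in probability in $(\cC^\alpha)^\sol_T$. The limit depends on $\varphi$ only through
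\[
M_\varphi=-\frac1{8\pi}\int_{\R^2}R(z)\frac{\tf(z\otimes z)}{|z|^2}\dd z,
\]
and $M_\varphi=0$ if $\varphi$ is invariant under quarter turns.
\end{theorem}
\begin{proof}
By \eqref{eq:rep} it suffices to find the limit of $\mathbb W^\delta+m^\delta$ in $L^q_T\cC^{-\eta}$. As in Step 5 of the proof of Theorem~\ref{thm:enh}, $\mathbb W^\delta$ converges to the double Wiener integral with the unmollified kernel.

Fix $t>0$ and write \eqref{eq:mean} as $m_t^\delta=\int_{\R^2}R(z)\bigl(D_1(\delta z)+D_2(\delta z)\bigr)\dd z$, where $D_1$ and $D_2$ are the time integrals of the two terms in the bracket. Both are bounded in $\cC^{-\eta}$. Since $\sigma$ is continuous at positive times, dominated convergence shows that $D_2$ is continuous at $0$. For the same reason, parts 2 and 3 of Lemma~\ref{lem:K} give
\[
D_1(z)=-\frac{\tf(z\otimes z)}{8\pi|z|^2}\,\rdet(t)+o(1)\qquad\text{in }L^\infty\text{ as }z\to0.
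\]
As $\int R=1$, we get $m^\delta_t\to M_\varphi\rdet(t)+D_2(0)$, boundedly in $t$. The last claim holds because a quarter turn reverses the sign of $\tf(z\otimes z)$.
\end{proof}

\section{Regular Theory and Sharp Thresholds}\label{s:reg}
In this section $\rho_0$ is bounded, $\delta=\delta(\eps)\to0$ and $\gamma\ge-1$. When $\gamma>0$ we also assume that $\rho_0$ is continuous, positive and in $H^\gamma$. The remainder $y$ is small by Theorem~\ref{thm:blow}, so the thresholds will be those of $X^\delta=\dv Z^\delta=\dv\cI[\sigma\xi^\delta]$.

\subsection{The Stochastic Heat Equation}
\begin{lemma}\label{lem:SHE}
$X^\delta\in C_TH^\gamma$ almost surely, and for small $\delta$,
\[
\Lambda_\gamma(\delta)\lesssim\E\norm{X^\delta_T}_{H^\gamma}^2\le\E\norm{X^\delta}_{C_TH^\gamma}^2\lesssim\Lambda_\gamma(\delta).
\]
\end{lemma}
\begin{proof}
The martingale driving the $k$th mode of $X=X^\delta$ has variance rate
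\[
q_t(k)=4\pi^2|k|^2\sum_l\varphi(\delta l)^2|\widehat\sigma_t(k-l)|^2\lesssim|k|^2.
\]
Keep only $l=k$ and use $\widehat\sigma_t(0)\ge\norm{\sigma_t}_{L^\infty}^{-1}$. This gives $\E|\widehat X_T(k)|^2\gtrsim\varphi(\delta k)^2$ for $k\ne0$, and the lower bound follows.

Let $\Pi_j$ be the projection onto the modes $2^j\le|k|<2^{j+1}$, and let $U=\norm{\Pi_jX}_{L^2}^2$. By It\^o's formula,
\[
\mathrm dU\le4^j(C4^j-2U)\dd t+\mathrm dM,\qquad \mathrm d\langle M\rangle=4\norm{\psi_\delta*(\sigma\nabla\Pi_jX)}_{L^2}^2\dd t\le C4^jU\dd t .
\]
For $c\le2/C$, the drift of $e^{cU}$ is therefore at most $c4^je^{cU}(C4^j-U)\le e^{C'4^j}$. Optional stopping gives $\P(\sup_{t\le T}U_t\ge r)\le e^{-cr}(1+Te^{C'4^j})$, whence $\E\sup_tU_t\lesssim4^j$. Choose $J$ with $2/\delta\le2^J<4/\delta$. The modes $|k|<2^J$ then contribute $\lesssim\sum_{j<J}4^{j(\gamma+1)}\lesssim\Lambda_\gamma(\delta)$ to $\E\norm X_{C_TH^\gamma}^2$.

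If $|k|\ge2^J$ and $|l|\le1/\delta$, then $|k-l|\ge|k|/2\ge1/\delta$. By It\^o's formula and the Burkholder--Davis--Gundy inequality, the modes $|k|\ge2^J$ form a continuous $H^\gamma$-valued process and contribute at most a multiple of
\[
\int_0^T\sum_{|k|\ge2^J}|k|^{2\gamma}q_t(k)\dd t\lesssim\delta^{-2}\int_0^T\sum_{|k|\ge1/\delta}|k|^{2\gamma+2}|\widehat\sigma_t(k)|^2\dd t .
\]
This is $\lesssim\delta^{-2\gamma-2}\norm\sigma^2_{L^2_TH^1}$ if $\gamma\le0$, and $\lesssim\delta^{-2}\norm\sigma^2_{L^2_TH^{\gamma+1}}$ if $\gamma>0$.
\end{proof}

\subsection{Law of Large Numbers and Large Deviation Principle}
Put $F_\gamma=H^\gamma$ for $\gamma>-1$ and $F_{-1}=H^{-1}\cap\cC^{-3/2}$. The second norm in $F_{-1}$ serves only to detect blow-up.

\begin{theorem}\label{thm:reg}
\begin{enumerate}
\item For $\gamma\ge-1$, $\norm{\re-\rdet}_{C_TH^\gamma}\to0$ in probability if and only if $\eps\Lambda_\gamma(\delta)\to0$.
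\item For $-1\le\gamma<0$, $\re$ satisfies an LDP in $(F_\gamma)^\sol_T$ with speed $\eps$ and good rate function $\rate$ if and only if $\eps\Lambda_\gamma(\delta)\to0$.
\item If $\eps\delta^{-2}\to0$, then for every $\vartheta>0$ there is $c>0$ such that, for small $\eps$,
\[
\P\bigl(\norm{\min\{\re,0\}}_{C_TL^2}>\vartheta\bigr)\le\P\bigl(\norm{\re-\rdet}_{C_TL^2}>\vartheta\bigr)\le e^{-c/\eps}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Theorem~\ref{thm:blow}, $y\to0$ in probability in $C_T\cC^\nu$ for every $\nu<1$. We claim that $w\to0$ in $C_TH^{\gamma+1}$ if and only if $f\to0$ in that space. This is immediate for $\gamma<0$. For $\gamma\ge0$ and $\frac34\le r\le\gamma+1$, the product maps $H^r\times H^r$ to $H^{r-1/4}$, and $b\in C_TH^r$. So \eqref{eq:w} gives
\begin{equation}\label{eq:boot}
\norm y_{C_TH^{r+1/2}}\lesssim\bigl(1+\norm w_{C_TH^r}\bigr)\norm w_{C_TH^r}.
\end{equation}
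If $f\to0$, we apply this finitely many times, starting from $r=\frac34$. If $w\to0$, we apply it once with $r=\gamma+1$. This proves the claim. Gaussian vectors that tend to zero in probability do so in mean square, so Lemma~\ref{lem:SHE} proves 1.

2. The rate function vanishes only at $\rdet$. So the LDP implies the LLN, and necessity follows from 1. Conversely, let $\eps\Lambda_\gamma(\delta)\to0$. By Lemma~\ref{lem:SHE} we can shrink $A_\delta$, keeping it symmetric and of probability at least $\frac12$, so that $\norm Z^2_{C_TH^{\gamma+1}}\lesssim\Lambda_\gamma(\delta)$ on $A_\delta$. In \eqref{eq:claim} we then have $f_n\to Z[h]$ in $C_TH^{\gamma+1}$ by Lemma~\ref{lem:CM}. The remainders converge in $C_\tau\cC^\nu\subset C_\tau H^{\gamma+1}$ for $\gamma+1<\nu<1$. Since $F_\gamma\subset\cC^\alpha$ for some $\alpha\in(-2,-1)$, solutions that are not global blow up in $F_\gamma$. Thus \eqref{eq:claim} and the weak continuity of $\Psi$ hold in $(F_\gamma)^\sol_T$, and the rest of the proof of Theorem~\ref{thm:LDP} applies unchanged.

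3. Use these smaller sets $A_\delta$, with $\gamma=0$, in the proof of Theorem~\ref{thm:blow}. By Lemma~\ref{lem:CM}, on the event found there $\norm f_{C_TH^1}\lesssim\eps^{1/2}\delta^{-1}+c^{1/2}$, and $\norm y_{C_TH^{3/4}}$ is as small as we wish. Conclude by \eqref{eq:boot} with $r=\frac34$. The first inequality holds because $\rdet\ge0$.
\end{proof}

\begin{remark}
The CLT cannot hold in $H^{-1}$. The lower bound in Lemma~\ref{lem:SHE} with $\delta=0$ gives $\E\norm{X^0_T}_{H^{-1}}^2=\infty$. So the Gaussian field $X^0_T$, and with it $v_T$, is almost surely not in $H^{-1}$.

Part 2 does not extend to $\gamma=0$ either. Let $h_n=n1_{[T-n^{-2},T]}(t)(\cos2\pi nx_1,0)$, so that $\norm{h_n}^2_{\mathcal H}=\frac12$ and $h_n\rightharpoonup0$. The coefficient of $\dv Z[h_n]_T$ at the mode $(n,0)$ stays away from zero, because $\widehat\sigma_t(0)\gtrsim1$ and $\widehat\sigma_t(2n,0)\to0$ uniformly near $T$. The remainders tend to zero in $C_TH^1$ by \eqref{eq:boot}. Hence $\rho^{h_n}\to\rdet$ in $\sE^\alpha$, but no subsequence converges in $(L^2)^\sol_T$. So $\rate$ is not good on this space.
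\end{remark}

\subsection{Controlling Negative Values}
\begin{theorem}\label{thm:pos}
Let $\rho_0$ be positive and H\"older continuous. Let $\mathsf N$ be the event that $\re$ takes a negative value during its lifetime. Put $\rho_*=\min_{[0,T]\times\T^2}\rdet$ and $\ell_*=\rho_*/(4\norm\varphi^2_{L^2(\R^2)})$, and assume that $\eps\delta^{-2}\log(1/\delta)\to\ell\in[0,\infty]$.
\begin{enumerate}
\item If $\ell<\ell_*$, then $\eps\delta^{-2}\log\P(\mathsf N)\to-4(\ell_*-\ell)$. In particular $\P(\mathsf N)\to0$.
\item If $\ell>\ell_*$, then $\P(\mathsf N)\to1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d=|t-t'|^{1/2}+|x-x'|$ be the parabolic distance. By the mild formulation and the lower bound on $\rdet$, the function $\sigma$ is $\kappa$-H\"older with respect to $d$ for some $\kappa\in(0,1)$. Put $n=\delta\eps^{-1/2}$, so that $n^{-2}\log(1/\delta)\to\ell$. Let $Y=\delta\,\dv\cI[\xi^\delta]$ and $D=X^\delta-\sigma Y/\delta$. Then
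\begin{equation}\label{eq:dec}
\re/\sigma=\sigma-Y/n-\mathsf e,\qquad\mathsf e=(\eps^{1/2}D+\dv y)/\sigma .
\end{equation}
Below, $\norm\cdot_\infty$ is the supremum norm on $[0,T]\times\T^2$.

\emph{Step 1: the error is negligible.} The variable $D(t,x)$ is the integral of $\xi^\delta(t-r,x')$ against $\phi_r(x')=\nabla p_r(x-x')(\sigma_{t-r}(x')-\sigma_t(x))$. Since $\norm{\phi_r}_{L^1}^2\lesssim r^{\kappa-1}$ and $\norm{\phi_r}_{L^2}^2\lesssim r^{\kappa-2}$, \eqref{eq:moll} gives $\E D(t,x)^2\lesssim\delta^{2\kappa-2}$.

The field $X^\delta$ is a sum of $O(\delta^{-2})$ orthogonal Wiener integrals with integrands $\varphi(\delta k)\nabla P_r(\sigma_{t-r}e_k)$, $|k|\le1/\delta$. These have norm $\lesssim\delta^{-1}r^{(\kappa-1)/2}$ in $L^\infty$ and $\lesssim\delta^{-1}r^{\kappa/4-1/2}$ in $\cC^{\kappa/2}$. So the increments of $X^\delta$ have variance $\lesssim\delta^{-4}d^\kappa$. The same holds for $Y/\delta$, and hence for $D$. Dudley's inequality now gives
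\begin{equation}\label{eq:D}
\E\norm D_\infty^2\lesssim\delta^{2\kappa-2}\log(1/\delta)\lesssim\delta^{\kappa-2}.
\end{equation}
Next, \eqref{eq:w} and the Schauder estimate give
\[
\norm{\dv y}_\infty\lesssim\norm y_{C_T\cC^{17/16}}\lesssim W+W^2,\qquad W=\eps^{1/2}\norm{Z^\delta}_{C_T\cC^{1/8}}+\norm y_{C_T\cC^{1/8}}.
\]
By \eqref{eq:Z18} and Theorem~\ref{thm:blow}, $W+W^2=o(1)+O(\delta^{1/2}/n)$ in probability. With \eqref{eq:D} we obtain
\begin{equation}\label{eq:e1}
\norm{\mathsf e}_\infty=o(1+1/n)\quad\text{in probability.}
\end{equation}
The same estimates and \eqref{eq:tail} show that for each $\vartheta>0$ there is $c>0$ such that, for small $\eps$,
\begin{equation}\label{eq:e2}
\P(\norm{\mathsf e}_\infty>\vartheta)\le e^{-cn^2\delta^{-2}}+4e^{-cn^2\delta^{-3/2}}+4e^{-cn^2\delta^{-\kappa}}.
\end{equation}
This event includes blow-up. If $\ell<\infty$, then $n\to\infty$ and \eqref{eq:e2} is eventually smaller than $e^{-Ln^2}$ for every $L$.

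\emph{Step 2: the field $Y$.} For $t\ge t'$,
\begin{align*}
\E Y(t,x)Y(t',x')&=\frac{\delta^2}2\sum_k\varphi(\delta k)^2e_k(x-x')\bigl(e^{-4\pi^2|k|^2(t-t')}-e^{-4\pi^2|k|^2(t+t')}\bigr)\\
&=\frac{\delta^2}2(P_{t-t'}R_\delta-P_{t+t'}R_\delta)(x-x').
\end{align*}
Let $\mathsf v=\frac12\norm\varphi_{L^2}^2$. By the first expression, the variance of $Y$ is at most $\mathsf v+o(1)$, and it tends to $\mathsf v$ uniformly for $t$ away from $0$. Also the increments of $Y$ have variance $\lesssim(d/\delta)^2$. By the second expression and the bound $|P_tR_\delta(x)|\lesssim(\delta^2+t+|x|^2)^{-1}$, the covariance is $O(\delta^2/d^2)$.

\emph{Step 3: upper bound.} Cover $[0,T]\times\T^2$ by $O(\delta^{-4})$ cells of parabolic diameter $\delta$. On each cell the expected supremum of $Y$ is $O(1)$, by Dudley's inequality. Gaussian concentration gives, for large $r$,
\[
\P(\sup Y\ge r)\lesssim\delta^{-4}\exp\Bigl(-\frac{(r-C)^2}{2\mathsf v+o(1)}\Bigr).
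\]
By \eqref{eq:dec}, on $\mathsf N$ either $\norm{\mathsf e}_\infty>\vartheta$ or $\sup Y\ge n(\sqrt{\rho_*}-\vartheta)$. For $\ell<\ell_*$ we use \eqref{eq:e2} and let $\vartheta\to0$, obtaining
\[
\limsup n^{-2}\log\P(\mathsf N)\le4\ell-\rho_*/(2\mathsf v)=-4(\ell_*-\ell).
\]

\emph{Step 4: lower bounds.} Fix $\vartheta\in(0,1)$ and a space-time box, away from $t=0$, on which $\sigma\le\sqrt{\rho_*}+\vartheta$. By Step 2, the box contains $m\asymp_\vartheta\delta^{-4}$ points at which the standardized values $g_1,\dots,g_m$ of $Y$ have correlations at most $\vartheta$. Let $g'_0,\dots,g'_m$ be independent standard Gaussians. By Slepian's inequality, $\max_ig_i$ stochastically dominates
\begin{equation}\label{eq:slep}
\sqrt\vartheta\,g_0'+\sqrt{1-\vartheta}\max_{1\le i\le m}g'_i .
\end{equation}

Suppose $\ell<\ell_*$. By \eqref{eq:dec}, $\mathsf N$ occurs if $\norm{\mathsf e}_\infty\le\vartheta$ and $\max_ig_i>r:=n(\sqrt{\rho_*}+3\vartheta)/\sqrt{\mathsf v}$, provided $\delta$ is small. By \eqref{eq:slep},
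\[
\P(\max_ig_i>r)\gtrsim\min\bigl\{1,\ m\,\P(g_1'>r/\sqrt{1-\vartheta})\bigr\}.
\]
Subtracting \eqref{eq:e2} and letting $\vartheta\to0$ gives $\liminf n^{-2}\log\P(\mathsf N)\ge-4(\ell_*-\ell)$. This proves 1.

Suppose $\ell>\ell_*$. Since $\max_ig'_i/\sqrt{2\log m}\to1$ in probability, \eqref{eq:slep} shows that, with probability tending to one, $Y/n$ exceeds
\[
(1-\vartheta)\sqrt{8\mathsf v\,n^{-2}\log(1/\delta)}=(1-\vartheta)\sqrt{\rho_*}\,\sqrt{n^{-2}\log(1/\delta)/\ell_*}
\]
somewhere in the box. For small $\vartheta$ this quantity is eventually at least $(1+\vartheta)(\sqrt{\rho_*}+\vartheta)$. By \eqref{eq:e1}, $\norm{\mathsf e}_\infty$ is negligible in comparison with it. So \eqref{eq:dec} is negative at that point, which proves 2.
\end{proof}

\end{document}
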